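\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[The Monge-Amp\`ere system in codimension $3d-2$]
{The Monge-Amp\`ere system in dimension $d$ is fully flexible in codimension $3d-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Monge-Amp\`ere system in dimension $d$ is fully flexible in every codimension $k\geq 3d-2$: each strict $\cC^1$ subsolution is a uniform limit of $\cC^{1,\alpha}$ solutions, for any $\alpha<1$ allowed by the regularity of the data. The best previous codimension was $d(d-1)/2+1$. We also show that full flexibility fails when $k<\lfloor d/2\rfloor$. The critical codimension is therefore of order $d$.
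\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines, up to a constant factor, the codimension in which the Monge-Amp\`ere system becomes fully flexible. The system, introduced by Lewicka \cite{Lew}, reads:
\begin{equation}\label{MA}
\begin{split}
&\mathfrak{Det}\,\nabla^2v\doteq\big[\langle\partial_{is}v,\partial_{jt}v\rangle-\langle\partial_{it}v,\partial_{js}v\rangle\big]_{i,j,s,t=1\ldots d}=F\quad\mbox{ in }\;\omega\subset\R^d,\\
&\mbox{for }\; v:\omega\to\R^k.
\end{split}
\end{equation}
Its left hand side is the leading term, as $\epsilon\to0$, in the Riemann curvature of the graph of $\epsilon v$. For $d=2$, $k=1$ one recovers the equation $\det\nabla^2v=f$. Denote:
$$Q(v)=\frac12(\nabla v)^T\nabla v,\qquad \mathfrak C^2(A)_{ij,st}=\partial_{is}A_{jt}+\partial_{jt}A_{is}-\partial_{it}A_{js}-\partial_{js}A_{it}.$$
For smooth $v$ we have $\mathfrak{Det}\,\nabla^2v=-\mathfrak C^2(Q(v))$, and $v$ is called a {\em weak solution} of (\ref{MA}) when $-\mathfrak C^2(Q(v))=F$ in distributions. The operator $\mathfrak C^2$ annihilates symmetric gradients. Hence, if $F=-\mathfrak C^2(A)$, weak solutions are supplied by the {\em von K\'arm\'an system}:
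\begin{equation}\label{VK}
\begin{split}
& Q(v)+\sym\nabla w=A\quad\mbox{ in }\;\omega,\\
&\mbox{for }\; v:\omega\to\R^k,\quad w:\omega\to\R^d.
\end{split}
\end{equation}
These are $d_*=d(d+1)/2$ equations for $d+k$ unknowns. They form the small slope model of the isometric immersion problem in $\R^{d+k}$.

\subsection{The main results}

Inauen and Lewicka \cite{IL} proved that for $d=k=2$ every strict subsolution of (\ref{VK}) is approximable by solutions with almost two derivatives. We obtain the same conclusion in all dimensions, with a codimension that is linear in $d$:

\begin{theorem}\label{th_final}
Let $d\geq2$, $k\geq 3d-2$, and let $\omega\subset\R^d$ be an open, bounded domain. Suppose that $v\in\cC^1(\bar\omega,\R^k)$, $w\in\cC^1(\bar\omega,\R^d)$ and $A\in\cC^{s,\beta}(\bar\omega,\R^{d\times d}_\sym)$, where $s\in\{0,1\}$, $\beta\in(0,1]$, satisfy the matrix inequality:
\begin{equation}\label{subsol}
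Q(v)+\sym\nabla w<A\quad\mbox{ in }\;\bar\omega.
\end{equation}
Then, for all $\epsilon>0$ and $0<\alpha<(s+\beta)/2$, there are $\tilde v\in\cC^{1,\alpha}(\bar\omega,\R^k)$, $\tilde w\in\cC^{1,\alpha}(\bar\omega,\R^d)$ with:
$$\|\tilde v-v\|_0\leq\epsilon,\qquad\|\tilde w-w\|_0\leq\epsilon,\qquad Q(\tilde v)+\sym\nabla\tilde w=A\quad\mbox{ in }\;\bar\omega.$$
\end{theorem}

\noindent Every $v\in\cC^1(\bar\omega,\R^k)$ satisfies (\ref{subsol}) with $w(x)=-cx$ and $c$ large. Consequently:

\begin{corollary}
Let $d,k,\omega$ be as above, and let $F=-\mathfrak C^2(A)$ with $A\in\cC^{1,\beta}(\bar\omega,\R^{d\times d}_\sym)$. For each $0<\alpha<(1+\beta)/2$, the $\cC^{1,\alpha}$ weak solutions of (\ref{MA}) are dense in $\cC^0(\bar\omega,\R^k)$.
\end{corollary}

\noindent Linear growth of the codimension cannot be avoided, even for local existence:

\begin{theorem}\label{th_obs}
Let $k\geq1$ and $d\geq 2k+2$. There is a quadratic polynomial $A:\R^d\to\R^{d\times d}_\sym$ for which (\ref{VK}) has no solution $v\in\cC^{1,\alpha}$, $w\in\cC^1$ with $\alpha>1-\frac1{2k+2}$, on any nonempty open set.
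\end{theorem}

\noindent We speak of {\em full flexibility} when the conclusion of Theorem \ref{th_final} holds for a given pair $(d,k)$. The smallest such codimension $k_*(d)$ thus obeys:
\begin{equation}\label{bounds}
\lfloor d/2\rfloor\leq k_*(d)\leq 3d-2.
\end{equation}

\subsection{Comparison with the literature}

The subject goes back to the theorem of Nash and Kuiper \cite{Nash1,Kuiper} and its H\"older version in \cite{CDS}. For (\ref{VK}) with $d=2$, $k=1$, flexibility was first proved in \cite{LP}. It is now known for $\alpha<1/3$ \cite{CHI}, and it fails for $\alpha>2/3$ \cite{LP}. For isometric immersions of codimension one, Inauen \cite{In} reached $\alpha<1/(2d-1)$.

\medskip

\noindent Exponents close to $1$ were obtained in high codimension by K\"all\'en \cite{Kallen}, whose method was carried over to (\ref{VK}) with $k\geq d(d+1)$ in \cite{Lew}. After the result for $d=k=2$ in \cite{IL}, Cao, Hirsch, Inauen and Lewicka \cite{CHIL} proved full flexibility for:
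$$k\geq d_*-d+1=\frac{d(d-1)}2+1.$$
To our knowledge this is the best previous bound; see the tables in \cite{IL2}. Theorem \ref{th_final} improves it for every $d\geq7$ and matches it at $d=6$. For $d\leq5$ the bounds of \cite{IL,CHIL} remain better. In all the earlier full flexibility results the unknowns outnumber the equations, whereas for $k=3d-2$ and $d\geq 7$ the system (\ref{VK}) is overdetermined.

\medskip

\noindent We do not determine the exact value of $k_*(d)$ in (\ref{bounds}). Nor do we treat isometric immersions: the transfer theorem of \cite{IL2} requires a stronger form of the stage estimate than the one below.

\subsection{Overview of the main estimates}

Theorem \ref{th_final} follows by iterating the next ``stage'', which is stated on the whole space.

\begin{theorem}\label{thm_stage}
Let $d\geq2$, $k\geq3d-2$, fix an integer $N\geq10$ and put:
$$J=12N,\qquad S=2N^2-18N.$$
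There are $C,R_0$, depending only on $d,k,N$, such that the following holds for all integers $R\geq R_0$. Let $v\in\cC^1(\R^d,\R^k)$ have Lipschitz gradient, and let $w\in\cC^1(\R^d,\R^d)$, $A\in\cC^{s,\beta}(\R^d,\R^{d\times d}_\sym)$. Let $\delta,\cM>0$ satisfy:
$$\|A-Q(v)-\sym\nabla w\|_0\leq\delta,\qquad\|\nabla^2v\|_0\leq\cM,$$
and write $l=\delta^{1/2}/\cM$. Then there are $\tilde v,\tilde w$, with the same regularity as $v,w$, for which:
\begin{align*}
&\|\tilde v-v\|_0\leq CR^J\delta^{1/2}l,\qquad\|\nabla(\tilde v-v)\|_0\leq CR^J\delta^{1/2},\qquad\|\nabla^2\tilde v\|_0\leq CR^J\cM,\\
&\|A-Q(\tilde v)-\sym\nabla\tilde w\|_0\leq C\Big(l^{s+\beta}\|A\|_{s,\beta}+\frac{\delta}{R^S}\Big).
\end{align*}
\end{theorem}

\noindent The decisive feature is that $J/S\to0$ as $N\to\infty$. No bounds on $\tilde w$ are needed, because Korn's inequality will provide them at the end.

\subsection{Overview of the strategy of proofs}

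Suppose that each of the $d_*$ rank-one components of the defect has a normal direction of its own. Then one generation of corrugations, with frequency ratio $R$, divides the defect by $R^2$, and further generations increase the Hessian only by constant factors. We make the corrugations share their normal directions, in three moves.

First, each corrugation is supported in thin slabs around a periodic family of hyperplanes. The families are in general position, so at most $d$ slabs meet at a point. Corrugations need to be orthogonal only where they cross, and this can be achieved in $\R^{2d-1}$ if the normal directions turn along the slabs.

Second, the turning produces large errors. We let it occur only across coordinate hyperplanes, in a nested pattern for which these errors are diagonal matrices. They are removed by $d-1$ additional components of $v$, each having one very large pure second derivative.

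Third, before a new generation is added, all the older ones are modified so that their Hessians, apart from diagonal terms, concentrate on slabs of the new, finer scale. This frees the normal directions for reuse. The diagonal terms grow in the process, so we restart after $N$ generations, at the cost of a factor $R^2$ in the remaining part of the Hessian. A stage consists of $N$ such blocks.

\medskip

\noindent Several ingredients have known sources. Lemma \ref{lem_IBP} is a simple case of the integration by parts in \cite{CHI2,IL}. A loss that is additive in two iteration counts, set against a gain that is multiplicative, is the mechanism of \cite{IL,CHIL}. Cancelling an error linearly against a nondegenerate Hessian goes back to Nash \cite{Nash2}. Concentrating building blocks to control their overlaps is in the spirit of the Mikado flows of \cite{DS}. Theorem \ref{th_obs} is a low regularity version of the classical bound on the rank of curvature forms \cite{AK}; the commutator estimate is used in a similar way in \cite{CDS,BO}.

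\subsection{Organization of the paper and notation}

Section \ref{sec_prep} collects preliminaries. Section \ref{sec_steps} contains the two steps performed on scalar functions, and section \ref{sec_trees} describes the pattern in which normal directions turn. They are combined into a block in section \ref{sec_block}. Theorems \ref{thm_stage}, \ref{th_final} and \ref{th_obs} are proved in sections \ref{sec_stage}, \ref{sec_NK} and \ref{sec_obs}.

\medskip

\noindent Fields in $\cC^{m,\alpha}(\bar\omega)$ are restrictions of fields of that class on $\R^d$. The norms $\|\cdot\|_m$ and $\|\cdot\|_{m,\alpha}$ are those of $\cC^m$ and $\cC^{m,\alpha}$, and $[\cdot]_\alpha$ is the H\"older seminorm. We write $a\odot b=\sym(a\otimes b)$, and $X^r$ for the closed $r$-neighbourhood of a set $X$. The notation:
$$f=O_\mu(a)$$
means that $f$ is smooth and $\|\nabla^{(m)}f\|_0\leq C_m\,a\,\mu^m$ for all $m\geq0$. The constants may depend on $m,d,k,N$ and on the constants implicit in the hypotheses of the statement at hand. They never depend on $R$, on the parameter $M$ below, or on the frequencies. By $C_d$ we denote constants depending only on $d$.

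\section{Preparatory statements}\label{sec_prep}

Until section \ref{sec_NK}, all fields are defined on $\R^d$. For symmetric matrix fields we write $H\equiv H'$ if $H-H'=\sym\nabla w$ for some $w\in\cC^1(\R^d,\R^d)$. Constant matrices and continuous fields of the form $h(x_i)e_i\otimes e_i$ are $\equiv0$. For smooth $v,\psi$, the choice $w=(\nabla v)^T\psi$ gives:
\begin{equation}\label{expand}
Q(v+\psi)\equiv Q(v)+Q(\psi)-\langle\psi,\nabla^2v\rangle.
\end{equation}
We call a smooth matrix field $L$ {\em admissible} if, for some $\eta>0$:
$$L=\sum_{i=2}^dL_i\,e_i\otimes e_i,\qquad L_i(x)=0\quad\mbox{ whenever }\;\dist(x_i,\Z)<\eta.$$
The coefficients $L_i$ may be vector-valued. Admissibility is preserved by sums and by multiplication with smooth functions.

\medskip

\noindent The following convolution bounds are standard; see \cite{CDS}.

\begin{lemma}\label{lem_moll}
Let $\phi_l$ be a standard radial mollifier at scale $l$, and let $\alpha,\beta\in(0,1]$, $s\in\{0,1\}$. Then:
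\begin{align*}
&f*\phi_l=O_{1/l}(\|f\|_0),\qquad\|f-f*\phi_l\|_0\leq Cl^{s+\beta}[\nabla^{(s)}f]_\beta,\\
&(fg)*\phi_l-(f*\phi_l)(g*\phi_l)=O_{1/l}\big(l^{2\alpha}[f]_\alpha[g]_\alpha\big).
\end{align*}
\end{lemma}

\noindent A {\em profile} is a smooth function $F(x,t)$ that is $1$-periodic in $t\in\R$. Its mean in $t$ is $\bar F(x)$. For a profile, $F=O_\mu(a)$ means that each $t$-derivative of $F$, including $F$ itself, is $O_\mu(a)$ in $x$, uniformly in $t$.

\begin{lemma}\label{lem_IBP}
Let $\lambda=R\mu$ with $R\geq1$, and let $\theta=\lambda\langle\xi,x\rangle-c$ for a fixed $\xi\in\R^d$. If a scalar profile $F$ and an $\R^d$-valued profile $Y$ are $O_\mu(a)$, then:
$$F(x,\theta)\,\xi\otimes\xi\equiv\bar F\,\xi\otimes\xi+O_\lambda(a/R^2),\qquad Y(x,\theta)\odot\xi\equiv\bar Y\odot\xi+O_\lambda(a/R).$$
\end{lemma}

\begin{proof}
Write $F-\bar F=\partial_t^2F_2$ and $Y-\bar Y=\partial_tY_1$, with mean-free profiles $F_2,Y_1=O_\mu(a)$. Evaluating all profiles at $(x,\theta)$, we have:
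\begin{align*}
&\sym\nabla\big(\lambda^{-1}\partial_tF_2\,\xi-\lambda^{-2}\nabla_xF_2\big)=(F-\bar F)\,\xi\otimes\xi-\lambda^{-2}\nabla_x^2F_2,\\
&\sym\nabla\big(\lambda^{-1}Y_1\big)=(Y-\bar Y)\odot\xi+\lambda^{-1}\sym\nabla_xY_1.\qedhere
\end{align*}
\end{proof}

\section{The two scalar steps}\label{sec_steps}

In this section $N,\mu\geq1$ and $R\geq2$ are integers, $\lambda=R\mu$ and $M>0$. Constants may also depend on a width $\rho\in(0,1/4)$, to be fixed later in terms of $d$ and $N$. We use the directions:
$$\Xi=\{e_1\}\cup\{e_1+e_i\}_{2\leq i\leq d}\cup\{e_1+e_i+e_j\}_{2\leq i\leq j\leq d}.$$
The $d_*$ matrices $\xi\otimes\xi$, $\xi\in\Xi$, form a basis of $\R^{d\times d}_\sym$, since a quadratic form vanishing on $\Xi$ is zero.

Given $\xi\in\Xi$, put $\zeta_1=\xi$ and $\zeta_i=e_i$ for $i\geq2$, and introduce the coordinates $z_a=\langle\zeta_a,x\rangle$. In this section $\partial_a$ is the derivative in these coordinates, and $G_{ab}$ are the components in $G=\sum G_{ab}\,\zeta_a\otimes\zeta_b$. Indices $a,b$ run from $1$ to $d$, and indices $i,j$ from $2$ to $d$.

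A {\em strand} with direction $\xi$ and frequency $\mu$ is a smooth scalar function $V$, together with a splitting $\nabla^2V=G+L$ in which $L$ is admissible and:
\begin{equation}\label{strand}
G_{11}=O_\mu(M),\qquad G_{1i}=O_\mu\Big(\frac MR\Big),\qquad G_{ij}=O_\mu\Big(\frac M{R^2}\Big),\qquad L=O_\mu(R^NM).
\end{equation}
Given offsets $c_1,\ldots,c_d\in\R$, we define the {\em creases}:
$$\Sigma_a=\{y\in\R^d;\;\langle\zeta_a,y\rangle\in c_a+\Z\},\qquad\Sigma=\Sigma_1\cup\ldots\cup\Sigma_d.$$
The first step cancels a defect by creating new strands.

\begin{lemma}\label{lem_new}
Let $D=O_\mu(M^2/\lambda^2)$ be a symmetric matrix field, and let an offset $c_1$ be given for each $\xi\in\Xi$. There are strands $V_\xi=O_\lambda(M/\lambda^2)$ with direction $\xi$, frequency $\lambda$ and $L=0$, each supported in the corresponding set $\lambda^{-1}\Sigma_1^\rho$, such that:
$$\sum_{\xi\in\Xi}Q(V_\xi)\equiv D+O_\lambda\Big(\frac{M^2}{R^2\lambda^2}\Big).$$
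\end{lemma}

\begin{proof}
Write $D=\sum f_\xi\,\xi\otimes\xi$ and set $a_\xi=(f_\xi+CM^2/\lambda^2)^{1/2}$, where $C$ is so large that $a_\xi\geq M/\lambda$. Then $a_\xi=O_\mu(M/\lambda)$ and $\sum a_\xi^2\,\xi\otimes\xi\equiv D$. Let $\gamma$ be smooth, $1$-periodic and supported in $\Z+[-\rho,\rho]$, with $\int_0^1(\gamma')^2=2$. The function $V_\xi=\lambda^{-1}a_\xi\gamma(\lambda z_1-c_1)$ obeys (\ref{strand}) at frequency $\lambda$, with $G=\nabla^2V_\xi$, and:
$$Q(V_\xi)=\frac12a_\xi^2(\gamma')^2\,\xi\otimes\xi+\frac{\gamma\gamma'}\lambda a_\xi\nabla a_\xi\odot\xi+\frac{\gamma^2}{2\lambda^2}\nabla a_\xi\otimes\nabla a_\xi.$$
Since $\gamma\gamma'$ has mean zero, Lemma \ref{lem_IBP} completes the proof.
\end{proof}

\noindent The second step moves the part $G$ of the Hessian of an existing strand onto finer creases.

\begin{lemma}\label{lem_refine}
Let $V$ be a strand with direction $\xi$ and frequency $\mu$, and assume that $\dist(c_i,\Z)>\rho$ for $i\geq2$. There is a strand $\tilde V$ with direction $\xi$, frequency $\lambda$ and splitting $\tilde G+\tilde L$, such that:
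\begin{itemize}
\item[(i)] $\tilde V-V=O_\lambda(M/\lambda^2)$,
\item[(ii)] $\supp\tilde G\subset\lambda^{-1}\Sigma^\rho$, and both $\tilde G$ and $\tilde V-V$ are supported in $(\supp G)^{C_d/\lambda}$,
\item[(iii)] for an admissible $E=O_\lambda(R^NM^2/\lambda^2)$ there holds:
$$Q(\tilde V)-Q(V)\equiv O_\mu\Big(\frac{M^2}{\lambda^2}\Big)+O_\lambda\Big(\frac{M^2}{R^2\lambda^2}\Big)+E.$$
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1. (Definition of $\tilde V$)} We work in the coordinates $z$, with standard basis vectors $\mathbf e_a$. Take an even $\chi\in\cC_c^\infty(\R)$ with $\sum_{n\in\Z}\chi(t-n)=1$, equal to $1$ for $|t|\leq\frac12-\rho$ and to $0$ for $|t|\geq\frac12+\rho$. Let $\theta_a=\lambda z_a-c_a-\frac12$. For $n\in\Z^d$, denote by $z^n$ the point at which $\theta=n$, and put:
$$\Delta=z-z^n=\frac{\theta-n}\lambda,\qquad\chi_n=\prod_a\chi(\theta_a-n_a).$$
We glue together the following local approximations of $V$:
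\begin{align*}
&P_n=V(z^n)+\sum_a\partial_aV(z^n)\Delta_a+\sum_i\Delta_i^2\int_0^1(1-r)L_i(z^n+r\Delta_i\mathbf e_i)\,\mathrm dr,\\
&\tilde V=\sum_n\chi_nP_n,\qquad\psi=\tilde V-V,\qquad\tilde L=\sum_i\partial_{ii}\tilde V\,e_i\otimes e_i,\qquad\tilde G=\nabla^2\tilde V-\tilde L.
\end{align*}
Note that $\nabla^2P_n=\sum_iL_i(z^n+\Delta_i\mathbf e_i)\,e_i\otimes e_i$. Outside $\lambda^{-1}\Sigma^\rho$, the function $\tilde V$ locally equals a single $P_n$, so $\tilde G=0$ there. When $x_i$ is close to $\Z$, we have $\partial_i\chi_n=0$, because $\lambda$ is an integer and $\dist(c_i,\Z)>\rho$. We also have $\partial_{ii}P_n=0$ there. Thus $\tilde L$ is admissible.

\smallskip

{\bf 2. (Expansion of $\psi$)} Integrating from $z^n$ to $z$, one coordinate at a time, we get:
$$V-P_n=\sum_{a\leq b}\Delta_a\Delta_b\,m_{ab},\qquad m_{aa}=\int_0^1(1-r)G_{aa}(z^n+r\Delta_a\mathbf e_a)\,\mathrm dr,$$
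where for $a<b$:
$$m_{ab}=\int_0^1\!\!\int_0^1G_{ab}\Big(z^n+\sum_{a'<a}\Delta_{a'}\mathbf e_{a'}+r\Delta_a\mathbf e_a+r'\Delta_b\mathbf e_b\Big)\,\mathrm dr\,\mathrm dr'.$$
Only values of $G$ within distance $C_d/\lambda$ enter $\psi$. This proves the remaining part of (ii).

On $\supp\chi_n$ we have $\Delta=O_\lambda(1/\lambda)$, and also $\partial_iG_{11}=\partial_1G_{1i}=O_\mu(\mu M/R)$. Therefore, up to errors $O_\lambda(M/R^2)$, we may discard $m_{ij}$, replace $m_{1i}$ by $G_{1i}(z)$, and replace $z^n_i$ by $z_i$ in $m_{11}$. This yields:
\begin{equation}\label{psi}
\lambda^2\psi=\Psi(x,\theta_1)-\sum_iG_{1i}\,\tau(\theta_1)\tau(\theta_i)+O_\lambda(M/R^2),
\end{equation}
where $\tau(t)=\sum_{n\in\Z}\chi(t-n)(t-n)$ is periodic and odd, and:
$$\Psi(x,t)=-\sum_{n\in\Z}\chi(t-n)(t-n)^2\int_0^1(1-r)\,G_{11}\Big(z-(1-r)\frac{t-n}\lambda\mathbf e_1\Big)\,\mathrm dr.$$
With the even periodic function $X(t)=\frac12\sum_{n\in\Z}\chi(t-n)(t-n)^2$, the profile $\Psi$ satisfies:
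$$\Psi=-G_{11}X+O_\mu(M/R),\qquad\partial_i\Psi=O_\mu(\mu M/R).$$
Claim (i) follows. Differentiating (\ref{psi}) we find:
$$\partial_{1i}\psi=O_\lambda(M/R),\qquad\partial_{ij}\psi=O_\lambda(M/R^2)\quad\mbox{ for }\;i\neq j.$$
Since $\tilde G_{ii}=0$ and $\tilde G_{ab}=G_{ab}+\partial_{ab}\psi$ for all other entries, $\tilde V$ is a strand with frequency $\lambda$.

\smallskip

{\bf 3. (The error)} Let $\Psi_1=\partial_t\Psi+\lambda^{-1}\partial_1\Psi=-G_{11}X'+O_\mu(M/R)$. By (\ref{psi}):
\begin{align*}
&\lambda\partial_1\psi=\Psi_1(x,\theta_1)-\sum_iG_{1i}\,\tau'(\theta_1)\tau(\theta_i)+O_\lambda(M/R^2),\\
&\lambda\partial_i\psi=-G_{1i}\,\tau(\theta_1)\tau'(\theta_i)+O_\lambda(M/R^2).
\end{align*}
Put $g_i=G_{11}G_{1i}=O_\mu(M^2/R)$, $h_1=\tau+X'\tau'$ and $h_2=X'\tau$. Then:
\begin{equation}\label{err}
\begin{split}
\lambda^2\big(Q(\psi)-\psi G\big)=\;&\Big(\frac12\Psi_1^2-\Psi G_{11}\Big)(x,\theta_1)\,\xi\otimes\xi+2X(\theta_1)\sum_ig_i\,e_i\odot\xi\\
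&+\sum_ig_i\Big(h_1(\theta_1)\tau(\theta_i)\,\xi\otimes\xi+h_2(\theta_1)\tau'(\theta_i)\,e_i\odot\xi\Big)+O_\lambda(M^2/R^2).
\end{split}
\end{equation}
By Lemma \ref{lem_IBP}, the first line on the right is $\equiv O_\mu(M^2)+O_\lambda(M^2/R^2)$.

The function $h_1$ is odd, so it has a periodic primitive $H_1$, which we choose with the same mean as $h_2$. Let $H_2$ be a periodic primitive of $h_2-H_1$. The symmetric gradient of:
$$\frac{g_i}\lambda\Big(H_1(\theta_1)\tau(\theta_i)\,\xi+H_2(\theta_1)\tau'(\theta_i)\,e_i\Big)$$
equals the $i$-th summand in the second line of (\ref{err}), plus:
$$g_iH_2(\theta_1)\tau''(\theta_i)\,e_i\otimes e_i+O_\lambda(M^2/R^2).$$
The first term here is admissible, as $\tau''(\theta_i)$ vanishes off $\lambda^{-1}\Sigma_i^\rho$. Finally, (\ref{expand}) gives $Q(\tilde V)-Q(V)\equiv Q(\psi)-\psi G-\psi L$, and $\psi L=O_\lambda(R^NM^2/\lambda^2)$ is admissible. This proves (iii).
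\end{proof}

\section{Hyperplanes in general position}\label{sec_trees}

A {\em family} is a set of parallel hyperplanes $\{y\in\R^d;\;\langle\zeta,y\rangle\in c+\Z\}$, with $\zeta\in\Z^d\setminus\{0\}$ and offset $c$. A finite collection $\cF$ of families is {\em generic} if its offsets, together with $1$, are linearly independent over $\mathbb Q$. A set is {\em good} for $\cF$ if the hyperplanes of $\cF$ that meet it have linearly independent normals. A good set meets at most $d$ hyperplanes, no two of them parallel.

If $\cF$ is generic then each point is good, because an integer relation between the vectors $\zeta$ of hyperplanes through a point would give an integer relation between their offsets and $1$. By periodicity and compactness, all sets of sufficiently small diameter are good.

\medskip

\noindent A {\em cut} in direction $i\in\{2,\ldots,d\}$ consists of an integer $q\geq1$ and two numbers $c<c'<c+1$. Its first and second {\em walls} are the families $\{qy_i\in c+\Z\}$ and $\{qy_i\in c'+\Z\}$. They divide $\R^d$ into closed {\em thin layers} $\{c\leq qy_i-j\leq c'\}$ and {\em thick layers} $\{c'\leq qy_i-j\leq c+1\}$, where $j\in\Z$.

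A {\em tree} is a finite rooted binary tree in which every inner node is a cut and has a thick and a thin subtree. We order the leaves so that each thick subtree precedes its thin sibling. The path from the root to a leaf $\sigma$ assigns a type, thick or thin, to each cut on it. We use the following terms:
\begin{itemize}
\item The {\em thin ancestors} of $\sigma$ are the cuts to which the path assigns the thin type.
\item A {\em cell} $B$ of $\sigma$ is a nonempty intersection of layers, one of the assigned type for each cut on the path. Distinct cells of one leaf are disjoint.
\item The {\em hull} $\hat B\supset B$ is the intersection of only those of these layers that come from the last cut in each direction.
\item The collection $\mathcal W_\sigma$ consists of the first walls of the thin ancestors of $\sigma$, and of both walls of all cuts in the thick subtrees of these ancestors.
\end{itemize}

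\begin{lemma}\label{lem_tree}
For every generic $\cF$ and every $\xi\in\Xi$ there is a tree such that:
\begin{itemize}
\item[(i)] $\cF$ together with all walls of the tree is generic,
\item[(ii)] the path to each leaf contains cuts in all directions $2,\ldots,d$, and each thin ancestor is the last cut in its direction on that path,
\item[(iii)] $\hat B\cap\Pi$ is good for $\cF\cup\mathcal W_\sigma$, for each cell $B$ of a leaf $\sigma$ and each hyperplane $\Pi$ normal to $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove a more general statement by downward induction on $I\subset\{2,\ldots,d\}$; the lemma is the case $I=\emptyset$. For every generic $\cF$ there are $\eta>0$ and a tree with cuts only in directions outside $I$, such that (i) holds, (ii) holds for the directions outside $I$, and (iii) holds for the sets $\hat B\cap\Pi\cap Z$. Here $Z$ is any set whose projection on each coordinate in $I$ has diameter at most $\eta$.

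Since $\xi_1=1$, there is $\eta_0>0$ such that a subset of $\Pi$ is good for $\cF$ whenever its projections on the coordinates $2,\ldots,d$ have diameters at most $\eta_0$. So for $I=\{2,\ldots,d\}$ we may take $\eta=\eta_0$ and the tree consisting of one leaf, whose cell is $\R^d$.

Otherwise, let $i_1,\ldots,i_r$ be the directions outside $I$ and fix an integer $q\geq1/\eta_0$. Let $\cT_0$ be a single leaf. We build $\cT_j$ from $\cT_{j-1}$, for $j=1\ldots r$, as follows. Choose $c$ so that the collection $\cF'$, made of $\cF$, the walls of $\cT_{j-1}$ and the family $\{qy_{i_j}\in c+\Z\}$, is generic. The induction hypothesis for $I\cup\{i_j\}$ and $\cF'$ gives a tree $\cT'$ and a number $\eta_j$. Then choose $c'\in(c,c+\min\{\eta_j,1\})$, rationally independent of $1$ and of all the offsets used so far. The root of $\cT_j$ is the cut $(q,c,c')$ in direction $i_j$, its thick subtree is $\cT_{j-1}$, and its thin subtree is $\cT'$.

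Take the tree $\cT_r$ and $\eta=\min\{\eta_0,\ldots,\eta_r\}$. Properties (i) and (ii) are clear. For the leaf $\cT_0$ we have $\mathcal W_\sigma=\emptyset$, and all its layers have width at most $\eta_0$, so (iii) holds. Any other leaf lies in the tree $\cT'$ of some step $j$. The hull of each of its cells is a hull in $\cT'$, intersected with a thin layer of width at most $\eta_j$ in direction $i_j$. Moreover, $\cF\cup\mathcal W_\sigma$ is the union of $\cF'$ and of the collection $\mathcal W_\sigma$ computed in $\cT'$. Hence (iii) follows from the induction hypothesis.
\end{proof}

\begin{lemma}\label{lem_count}
Suppose that a connected set $K$ meets $m$ wall hyperplanes of a tree, and at most one for each cut. Then $K$ meets at most $1+m$ cells.
\end{lemma}

\begin{proof}
We use induction on the tree. If $K$ meets no wall of the root, it lies in one layer and only one subtree contributes. Otherwise it meets one thick and one thin layer, and we add the bounds for the two subtrees.
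\end{proof}

\section{The block construction in codimension $2d-1$}\label{sec_block}

The next proposition divides the defect by $R^{2N}$, modulo admissible errors. The part of the Hessian that is not admissible grows only by the factor $R^2$.

\begin{proposition}\label{prop_block}
For $N\geq1$ there is $R_0$, depending only on $d,N$, such that the following holds for all integers $R\geq R_0$, $\mu\geq1$ and all $M>0$. Let $v\in\cC^\infty(\R^d,\R^{2d-1})$ and a symmetric matrix field $D$ satisfy, with $L$ admissible:
$$\nabla^2v=G+L,\qquad G=O_\mu\Big(\frac M{R^2}\Big),\qquad L=O_\mu(R^NM),\qquad D=O_\mu\Big(\frac{M^2}{R^2\mu^2}\Big).$$
Put $\tilde\mu=R^N\mu$. Then there is a smooth $\tilde v$ with $\|\tilde v-v\|_1\leq CM$, such that:
\begin{align*}
&\nabla^2\tilde v=\tilde G+\tilde L,\qquad\tilde G=O_{\tilde\mu}(M),\qquad\tilde L=O_{\tilde\mu}(R^NM),\\
&Q(\tilde v)-Q(v)\equiv D+E+F,\qquad E=O_{\tilde\mu}\Big(\frac{R^{3N}M^2}{\tilde\mu^2}\Big),\qquad F=O_{\tilde\mu}\Big(\frac{M^2}{R^2\tilde\mu^2}\Big),
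\end{align*}
where $\tilde L$ and $E$ are admissible.
\end{proposition}

\begin{proof}
We will set $\tilde v=\sum_pV_p\nu_p$, with strands $V_p$ and unit vector fields $\nu_p$. Throughout, $\lambda_m=R^m\mu$.

\smallskip

{\bf 1. (The geometric data)} The indices $p=1\ldots2d-1$ have {\em generation} $0$ and direction $\xi_p=e_1$. In each generation $m=1\ldots N$ there is one more index $p$ for each direction $\xi_p\in\Xi$. We order all the indices linearly, with nondecreasing generation. Give each $p$ creases $\Sigma_p=\bigcup_a\Sigma_{p,a}$, so that the collection of all the families $\Sigma_{p,a}$ is generic.

For each $p$ of positive generation in turn, let $\cF_p$ consist of all the creases and of the walls of the trees $\cT_{p'}$ with $p'<p$. Let $\cT_p$ be the tree given by Lemma \ref{lem_tree} for $\cF_p$ and $\xi_p$. A {\em section} of $p$ is a set $K=B\cap\Pi$, where $B$ is a cell of $\cT_p$ and $\Pi$ is a hyperplane of $\Sigma_{p,1}$.

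Sections are compact and convex, and there are finitely many of them up to translations by $\Z^d$. Hence there is $\rho_0\in(0,1)$ with the following two properties:
\begin{itemize}
\item[(a)] if a section is within distance $\rho_0$ of a cell, or of a hyperplane of a crease or a wall, then it meets it,
\item[(b)] distinct parallel hyperplanes among the creases, the walls and $\{y_i\in\Z\}$ are more than $\rho_0$ apart.
\end{itemize}
We fix $\rho=\rho_0/C_d$ with $C_d$ large. All these data depend only on $d$ and $N$.

\smallskip

{\bf 2. (The scalar fields)} For $m=0\ldots N$ we construct strands $V_p^m$ with frequency $\lambda_m$, for all $p$ of generation at most $m$, so that:
\begin{equation}\label{scalar}
\sum_pQ(V_p^m)-Q(v)\equiv D-D_m+E_m,\qquad D_m=O_{\lambda_m}\Big(\frac{M^2}{\lambda_{m+1}^2}\Big),
\end{equation}
where $E_m=O_{\lambda_m}(R^NM^2/\mu^2)$ is admissible. For $m=0$ we take the components of $v$, with $D_0=D$ and $E_0=0$.

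To pass from $m-1$ to $m$, apply Lemma \ref{lem_refine} with $\lambda=\lambda_m$ to each existing strand, using its own creases. Let $D'=O_{\lambda_{m-1}}(M^2/\lambda_m^2)$ be the sum of the first error terms in part (iii) of that lemma. Then create the strands of generation $m$ by applying Lemma \ref{lem_new} to $D_{m-1}-D'$. All the other errors have the form of $D_m$ or $E_m$, which proves (\ref{scalar}).

Write $V_p=V_p^N$ and $\nabla^2V_p=G_p+L_p$. The refinements after step $m$ enlarge the supports by at most $C_d/(R\lambda_m)$, which is less than $\rho/\lambda_m$ when $R_0$ is large. If $p$ has generation $m_p$, we thus have:
\begin{equation}\label{suppG}
\supp G_p\subset\lambda_m^{-1}\Sigma_p^{2\rho}\qquad\mbox{ for all }\;\max\{m_p,1\}\leq m\leq N.
\end{equation}
If $m_p=0$, then $\|V_p-v^p\|_1\leq CM$. If $m_p=m\geq1$, then:
\begin{equation}\label{Vp}
\supp V_p\subset\lambda_m^{-1}\Sigma_{p,1}^{2\rho},\qquad V_p=O_{\tilde\mu}(M/\lambda_m^2),\qquad\nabla V_p=O_{\tilde\mu}(M/\lambda_m).
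\end{equation}

\smallskip

{\bf 3. (The angles and the form of $\nu_p$)} For $m_p=0$ we set $\nu_p=e_p$. Now let $m_p=m\geq1$. Let $\kappa$ be a cut of $\cT_p$ in direction $i$, and let $W\subset\R$ be the set of positions of its walls. There is a smooth angle $\vartheta_\kappa(x_i)\in[0,\pi/2]$ with:
\begin{equation}\label{angle}
\vartheta_\kappa'=O_{\tilde\mu}(\lambda_m),\qquad\supp\vartheta_\kappa'\subset\lambda_j^{-1}W^\rho\quad\mbox{ for all }\;j=m\ldots N,
\end{equation}
which, for $\lambda_mx_i\notin W^\rho$, equals $0$ if $\lambda_mx$ is in a thick layer and $\pi/2$ if $\lambda_mx$ is in a thin layer.

Indeed, take a smooth $1$-periodic $\varphi\geq0$, supported in $W^\rho$ and equal to $1$ on $W^{\rho/2}$. Put $\Phi(t)=\prod_{j=m}^N\varphi(\lambda_jt)=O_{\tilde\mu}(1)$. If $\rho R\geq4$, every interval of length $\rho/\lambda_j$ contains at least $\rho R/2$ disjoint intervals of length $\rho/\lambda_{j+1}$ on which $\varphi(\lambda_{j+1}t)=1$. So the integral of $\Phi$ over each component of $\lambda_m^{-1}W^\rho$ is at least $(\rho/2)^N/\lambda_m$. On each component, let $\vartheta'_\kappa$ be the multiple of $\Phi$ whose integral is $\pm\pi/2$.

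For a node or leaf $\sigma$, let $\chi_\sigma$ be the product, over the cuts $\kappa$ on the path leading to $\sigma$, of $\cos\vartheta_\kappa$ for the thick type and $\sin\vartheta_\kappa$ for the thin type. For any function $\chi$ we have:
$$Q(\chi\cos\vartheta)+Q(\chi\sin\vartheta)=Q(\chi)+\chi^2Q(\vartheta).$$
By induction on the tree, summing over leaves $\sigma$ and cuts $\kappa$, we get:
\begin{equation}\label{partition}
\sum_\sigma\chi_\sigma^2=1,\qquad\sum_\sigma Q(\chi_\sigma)=\sum_\kappa\chi_\kappa^2\,Q(\vartheta_\kappa).
\end{equation}
The last field is admissible, in view of (b) and (\ref{angle}). Again by (b), for a leaf $\sigma$ we have $\chi_\sigma=\sum_B\chi_B$, where $B$ runs over the cells of $\sigma$ and the smooth functions $\chi_B$ have disjoint supports, contained in $\lambda_m^{-1}B^{d\rho}$.

In step 4 we will attach a unit vector $\nu_K\in\R^{2d-1}$ to each section $K$ of $p$. For each hyperplane $\Pi$ of $\Sigma_{p,1}$ we then define:
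$$\nu_p=\sum_B\chi_B\,\nu_{B\cap\Pi}\qquad\mbox{ on the slab }\;\lambda_m^{-1}\Pi^{3\rho}.$$
By (\ref{Vp}), the product $V_p\nu_p$ extends by zero to a smooth field. On each slab, $\nu_p$ does not depend on $x_1$. Since each angle depends on a single coordinate, the Cartesian derivatives satisfy:
$$\nabla\nu_p=O_{\tilde\mu}(\lambda_m),\qquad\partial_{ij}\nu_p=O_{\tilde\mu}(\lambda_m^2)\;\mbox{ for }i\neq j,\qquad\partial_{ii}\nu_p=O_{\tilde\mu}(\lambda_m\tilde\mu).$$
Thus, for every $p$, we can write $\nabla^2(V_p\nu_p)=\mathcal G_p+\mathcal L_p$, with $\mathcal L_p$ admissible and:
\begin{equation}\label{split}
\begin{split}
&\mathcal G_p=\nu_pG_p+2\nabla V_p\odot\nabla\nu_p+V_p\sum_{i\neq j}\partial_{ij}\nu_p\,e_i\otimes e_j=O_{\tilde\mu}(M),\\
&\mathcal L_p=\nu_pL_p+V_p\sum_i\partial_{ii}\nu_p\,e_i\otimes e_i=O_{\tilde\mu}(R^NM).
\end{split}
\end{equation}
The entries of these matrices are vectors in $\R^{2d-1}$.

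\smallskip

{\bf 4. (The choice of the vectors $\nu_K$)} We proceed in the order of the indices $p$, and for each $p$ in the order of the leaves of $\cT_p$. Let $K=B\cap\Pi$, where $B$ is a cell of the leaf $\sigma$, and let $m=m_p$. Denote by $\Omega$ the interior of $\lambda_m^{-1}K^{\rho_0/4}$. This convex set contains the part of $\supp\chi_B$ that lies in the slab of $\Pi$. We require $\nu_K$ to be orthogonal to:
\begin{itemize}
\item[(I)] the vectors $\nu_{B'\cap\Pi}$, for all cells $B'$ of earlier leaves of $\cT_p$ that meet $K$,
\item[(II)] all values taken in $\Omega$ by the entries of $\mathcal G_{p'}$, for all $p'<p$.
\end{itemize}
Let $\mathcal H$ be the set of hyperplanes of $\cF_p\cup\mathcal W_\sigma$ that meet $\hat B\cap\Pi$. By Lemma \ref{lem_tree} (iii), it has at most $d$ elements, no two of them parallel. One of them is $\Pi$. We now bound the dimension spanned by (I) and (II), charging at most $2$ to each of the other elements and nothing to $\Pi$.

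Consider (I). Each earlier leaf lies in the thick subtree of exactly one thin ancestor $\kappa$ of $\sigma$. If its cell $B'$ meets $K$, then $B'$ uses the same layers as $B$ for the cuts above $\kappa$. It is therefore determined by one of the two thick layers of $\kappa$ adjacent to the thin layer of $B$, and by a cell of the thick subtree of $\kappa$ that meets $K$. By Lemma \ref{lem_count} there are at most $2(1+n_\kappa)$ possibilities, where $n_\kappa$ counts the wall hyperplanes of that subtree in $\mathcal H$. By Lemma \ref{lem_tree} (ii), the hull $\hat B$ spans the full width of the thin layer of $\kappa$. So $\mathcal H$ also contains a hyperplane of the first wall of $\kappa$, to which we charge the remaining $2$.

Consider (II), and fix $p'<p$. By (a), (\ref{suppG}) and (\ref{angle}):
\begin{itemize}
\item $G_{p'}$ vanishes in $\Omega$ unless $\mathcal H$ contains a hyperplane of $\Sigma_{p'}$,
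\item for a cut $\kappa$ of $\cT_{p'}$, the angle $\vartheta_\kappa$ is constant in $\Omega$ unless $\mathcal H$ contains a wall hyperplane of $\kappa$.
\end{itemize}
If $m_{p'}=0$, the first statement shows that a charge of $1$ suffices.

Let $m_{p'}\geq1$. Then $\Omega$ meets at most one slab of $p'$ and, for each leaf of $\cT_{p'}$, at most one of the sets $\supp\chi_{B'}$. When $m_{p'}=m$, this follows from (a), because $\mathcal H$ contains no parallel pair. When $m_{p'}<m$, it follows from (b), because $\lambda_{m_{p'}}\Omega$ has diameter at most $C/R$ and $R_0$ is large. Consequently, in the part of $\Omega$ where it is defined, $\nu_{p'}$ agrees with a map:
$$\nu=\sum_{\sigma'}\chi_{\sigma'}\nu_{\sigma'},$$
with one constant vector $\nu_{\sigma'}$ for each leaf $\sigma'$ of $\cT_{p'}$.

We claim that $\nu(\Omega)$ lies in an affine space $u+\mathcal E$, where $\dim\mathcal E$ is at most twice the number of cuts with nonconstant angle in $\Omega$. To see this, write $\nu=\cos\vartheta\,\nu'+\sin\vartheta\,\nu''$ at the root, where by induction $\nu'\in u'+\mathcal E'$ and $\nu''\in u''+\mathcal E''$. If $\vartheta$ is constant, take $\mathcal E=\mathcal E'+\mathcal E''$. Otherwise, enlarge this space by $u'$ and $u''$. The claim follows.

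All derivatives of $\nu$ lie in $\mathcal E$. By (\ref{split}), the entries of $\mathcal G_{p'}$ lie in $\mathcal E+\R u$, and they lie in $\mathcal E$ if $G_{p'}$ vanishes in $\Omega$. So we charge $2$ to each wall hyperplane of $\cT_{p'}$ in $\mathcal H$, and $1$ to a hyperplane of $\Sigma_{p'}$ if there is one in $\mathcal H$.

No hyperplane has been charged twice. Hence (I) and (II) span at most $2(d-1)$ dimensions, and the unit vector $\nu_K\in\R^{2d-1}$ exists.

\smallskip

{\bf 5. (Conclusion)} By (a) and (I), two different functions $\chi_B$ of $\cT_p$ whose supports overlap in a slab carry orthogonal vectors. Thus (\ref{partition}) gives $|\nu_p|=1$, and:
$$Q(V_p\nu_p)=Q(V_p)+V_p^2\,Q(\nu_p),$$
where the last term is admissible and $O_{\tilde\mu}(M^2/\mu^2)$. Further, $\langle V_p\nu_p,\mathcal G_{p'}\rangle=0$ for all $p'<p$. This holds by (II) when $m_p\geq1$, and it is trivial when $m_p=0$. For $\tilde v=\sum_pV_p\nu_p$, formula (\ref{expand}) now yields:
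$$Q(\tilde v)\equiv\sum_pQ(V_p)+\sum_pV_p^2\,Q(\nu_p)-\sum_{p'<p,\;m_p\geq1}\langle V_p\nu_p,\mathcal L_{p'}\rangle.$$
The last two sums are admissible, and they are $O_{\tilde\mu}(R^NM^2/\mu^2)$ by (\ref{Vp}) and (\ref{split}). Let $E$ be their contribution plus $E_N$, and let $F=-D_N$, $\tilde G=\sum\mathcal G_p$, $\tilde L=\sum\mathcal L_p$. All the claims follow from (\ref{scalar}), (\ref{Vp}) and (\ref{split}).
\end{proof}

\section{The stage construction and a proof of Theorem \ref{thm_stage}}\label{sec_stage}

We apply Proposition \ref{prop_block} a total of $N$ times, and remove its admissible errors by means of $d-1$ further components.

\begin{proof}[Proof of Theorem \ref{thm_stage}]
{\bf 1. (Mollification and rescaling)} Let $\cD=A-Q(v)-\sym\nabla w$ and $v_l=v*\phi_l$. Since $l\cM=\delta^{1/2}$, Lemma \ref{lem_moll} gives:
$$A*\phi_l\equiv Q(v_l)+D_l,\qquad D_l\doteq\cD*\phi_l+Q(v)*\phi_l-Q(v_l)=O_{1/l}(\delta).$$
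It also gives $\nabla^2v_l=O_{1/l}(\cM)$, and:
$$\|v_l-v\|_0+l\|\nabla(v_l-v)\|_0\leq C\delta^{1/2}l,\qquad\|A-A*\phi_l\|_0\leq Cl^{s+\beta}\|A\|_{s,\beta}.$$
Replace $v$ by $v_l(lx)/(l\delta^{1/2})$, and put $D(x)=D_l(lx)/\delta$. Now $\nabla^2v=O_1(1)$ and $D=O_1(1)$. After undoing the scaling, the theorem will follow if we find $\tilde v$ with Lipschitz gradient and a field $\tilde D$ such that:
\begin{equation}\label{goal}
\|\tilde v-v\|_1+\|\nabla^2\tilde v\|_0\leq CR^J,\qquad Q(\tilde v)-Q(v)\equiv D-\tilde D,\qquad\|\tilde D\|_0\leq CR^{-S}.
\end{equation}

\smallskip

{\bf 2. (The absorbing components)} Denote by $v_0$ the first $2d-1$ components of $v$, and by $u^2,\ldots,u^d$ the next $d-1$. Any remaining components stay unchanged. Set:
$$T=R^{12N},\qquad M_j=R^{7N+2j},\qquad\mu_j=R^{Nj}\qquad\mbox{ for }\;j=0\ldots N.$$
Let $U\in\cC^{1,1}(\R)$ be given by $U(t)=t(t-1)/2$ on $[0,1]$ and $U(t+1)=-U(t)$. Then $U''=\pm1$, with jumps only on $\Z$. We will replace $u^i$ by:
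$$\tilde u^i=u^i+f^i+TU(x_i),$$
where $f^i$ is smooth and vanishes near $\{x_i\in\Z\}$. Both $U(x_i)\nabla u^i$ and $f^iU'(x_i)e_i$ are of class $\cC^1$. Subtracting $T$ times their symmetric gradients, and using $Q(TU(x_i))\equiv0$, we get:
\begin{equation}\label{absorb}
Q(\tilde u^i)\equiv Q(u^i+f^i)-Tf^iU''(x_i)\,e_i\otimes e_i-TU(x_i)\nabla^2u^i.
\end{equation}
The mollifications $U_j=U*\phi_{1/\mu_j}$ satisfy:
$$U_0=O_1(1),\qquad U_{j+1}-U_j=O_{\mu_{j+1}}(\mu_j^{-2}),\qquad\|U-U_N\|_0\leq C\mu_N^{-2}.$$

\smallskip

{\bf 3. (Iteration of blocks)} For $j=0\ldots N$ we construct $v_j,D_j$ and functions $f_j^i$ as above, with three properties. First, the pair $v_j,D_j$ satisfies the hypotheses of Proposition \ref{prop_block} with $M=M_j$ and $\mu=\mu_j$. Second, $\nabla^2f_j^i=O_{\mu_j}(M_j)$. Third:
\begin{equation}\label{induct}
\begin{split}
D\equiv\;&D_j+Q(v_j)-Q(v_0)\\
&+\sum_{i=2}^d\Big(Q(u^i+f^i_j)-Q(u^i)-Tf_j^iU''(x_i)\,e_i\otimes e_i-TU_j(x_i)\nabla^2u^i\Big).
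\end{split}
\end{equation}
For $j=0$ take $f_0^i=0$ and $D_0=D+T\sum_iU_0(x_i)\nabla^2u^i=O_1(T)$. The hypotheses hold with $L=0$, since $T\leq M_0^2/R^2$.

Given the fields at step $j<N$, Proposition \ref{prop_block} provides $v_{j+1}$, $E=\sum E_i\,e_i\otimes e_i$ and $F$. As $M_{j+1}=R^2M_j$, the Hessian of $v_{j+1}$ has the required form. Define:
$$g^i=\frac{U''(x_i)E_i}T,\qquad f^i_{j+1}=f^i_j+g^i.$$
Admissibility of $E$ ensures that $g^i$ is smooth and vanishes near $\{x_i\in\Z\}$. Since $R^{3N}M_j\leq T$, we have $g^i=O_{\mu_{j+1}}(M_j/\mu_{j+1}^2)$. The new terms $-Tg^iU''e_i\otimes e_i$ cancel $E$ exactly. By (\ref{expand}), the relation (\ref{induct}) therefore holds at $j+1$, with:
$$D_{j+1}=-F-\sum_{i=2}^d\Big(Q(g^i)-g^i\nabla^2(u^i+f_j^i)-T(U_{j+1}-U_j)(x_i)\nabla^2u^i\Big).$$
Using $TR^{2N}=M_0^2$ for the last term, we obtain:
$$D_{j+1}=O_{\mu_{j+1}}\Big(\frac{M_j^2}{\mu_{j+1}^2}\Big)=O_{\mu_{j+1}}\Big(\frac{M_{j+1}^2}{R^2\mu_{j+1}^2}\Big),$$
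which closes the induction.

\smallskip

{\bf 4. (The final bounds)} Let $\tilde v$ consist of $v_N$, of the functions $\tilde u^i$ with $f^i=f^i_N$, and of the unchanged components. The first bound in (\ref{goal}) holds because $R^NM_N\leq T=R^J$. By (\ref{absorb}) and (\ref{induct}), the middle relation holds with:
$$\tilde D=D_N+T\sum_{i=2}^d(U-U_N)(x_i)\nabla^2u^i.$$
Finally, $\|\tilde D\|_0\leq CM_N^2/\mu_N^2=CR^{18N-2N^2}=CR^{-S}$.
\end{proof}

\section{The Nash-Kuiper scheme and a proof of Theorem \ref{th_final}}\label{sec_NK}

To start the iteration, we use the $\cC^1$ part of a theorem of Lewicka.

\begin{theorem}\label{th_C1}\cite[Theorem 1.1]{Lew}
Let $\omega\subset\R^d$ be an open, bounded domain and $k\geq1$. If $v\in\cC^1(\bar\omega,\R^k)$, $w\in\cC^1(\bar\omega,\R^d)$ and a H\"older continuous $A$ satisfy (\ref{subsol}), then $(v,w)$ is a uniform limit of solutions of (\ref{VK}) of class $\cC^1(\bar\omega)$.
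\end{theorem}

\begin{proof}[Proof of Theorem \ref{th_final}]
{\bf 1. (Parameters and initial fields)} Fix $\alpha'$ with $\alpha<\alpha'<(s+\beta)/2\leq1$. Choose $N$ so large that:
$$P\doteq\frac{S-1}2\Big(\frac1{\alpha'}-1\Big)\geq J+1.$$
With $C,R_0$ from Theorem \ref{thm_stage}, fix an integer $R\geq\max\{R_0,2C,2\}$. By Theorem \ref{th_C1} there is a $\cC^1$ solution $(v',w')$ within $\epsilon/3$ of $(v,w)$. Extend $v',w',A$ to compactly supported fields on $\R^d$, keeping their regularity. Below, $C'$ denotes constants that may depend on these data but not on the small number $\delta_0\in(0,1)$, which is chosen last.

Mollifying $v',w'$, we find smooth, compactly supported $v_0,w_0$ within $\epsilon/3$ of them, with $\|\nabla v_0\|_0\leq\|\nabla v'\|_0$, such that $\cD_0=A-Q(v_0)-\sym\nabla w_0$ satisfies $|\cD_0|<\delta_0$ in a neighbourhood of $\bar\omega$. Take a smooth cutoff $0\leq\chi\leq1$, supported in this neighbourhood and equal to $1$ on $\bar\omega$. The field $A'=A-(1-\chi)\cD_0\in\cC^{s,\beta}(\R^d)$ agrees with $A$ on $\bar\omega$. The defect of $(v_0,w_0)$ relative to $A'$ is at most $\delta_0$ on all of $\R^d$.

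\smallskip

{\bf 2. (Iteration of stages)} For a large $\cM_0\geq\max\{\|\nabla^2v_0\|_0,1\}$, set:
$$\delta_n=\frac{\delta_0}{R^{(S-1)n}},\qquad\cM_n=\cM_0R^{Pn},\qquad l_n=\frac{\delta_n^{1/2}}{\cM_n}=l_0\Big(\frac{\delta_n}{\delta_0}\Big)^{1/(2\alpha')}.$$
Since $s+\beta>2\alpha'$, we can choose $\cM_0$ so that $Cl_n^{s+\beta}\|A'\|_{s,\beta}\leq\delta_{n+1}/2$ for all $n$. We also have $C\delta_nR^{-S}\leq\delta_{n+1}/2$ and $CR^J\cM_n\leq\cM_{n+1}$. Repeated use of Theorem \ref{thm_stage} therefore gives $v_n,w_n$ with:
$$\|A'-Q(v_n)-\sym\nabla w_n\|_0\leq\delta_n,\qquad\|\nabla^2v_n\|_0\leq\cM_n,\qquad\|v_{n+1}-v_n\|_1\leq C'\delta_n^{1/2}.$$
By interpolation, $[\nabla(v_{n+1}-v_n)]_\alpha\leq C'\delta_n^{1/2}l_n^{-\alpha}$. This is summable, because $\alpha<\alpha'$. So $v_n$ converges in $\cC^{1,\alpha}(\R^d)$ to some $\tilde v$, and $\|v_n-v_0\|_1\leq C'\delta_0^{1/2}$ for all $n$.

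\smallskip

{\bf 3. (The field $\tilde w$)} The fields $\sym\nabla w_n$ converge uniformly to $H=A'-Q(\tilde v)\in\cC^{0,\alpha}$, and:
$$\|\sym\nabla(w_n-w_0)\|_0\leq2\delta_0+\|Q(v_n)-Q(v_0)\|_0\leq C'\delta_0^{1/2}.$$
Fix an open ball $\mathcal B\supset\bar\omega$ and an exponent $p>d$. Adding an infinitesimal rigid motion to $w_n$, we may assume that $w_n-w_0$ and its skew gradient have mean zero on $\mathcal B$. By Korn's inequality, $w_n$ converges in $W^{1,p}(\mathcal B)$ to some $\tilde w$ with $\sym\nabla\tilde w=H$. By Morrey's embedding, $|\tilde w-w_0|\leq C'\delta_0^{1/2}$ in $\mathcal B$. The identity $\Delta\tilde w=2\,\mathrm{div}H-\nabla\mathrm{tr}H$ and interior Schauder estimates give $\tilde w\in\cC^{1,\alpha}(\bar\omega)$. Taking $\delta_0$ so small that $C'\delta_0^{1/2}\leq\epsilon/3$ completes the proof.
\end{proof}

\section{The obstruction and a proof of Theorem \ref{th_obs}}\label{sec_obs}

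\begin{proof}[Proof of Theorem \ref{th_obs}]
To a smooth symmetric matrix field $H$ we associate the $1$-form:
$$\Gamma(H)=\sum_{j=1}^d(\partial_1H_{2j}-\partial_2H_{1j})\,\mathrm dx_j.$$
For smooth $v,w$, direct calculation gives:
$$\Gamma\big(Q(v)+\sym\nabla w\big)=\frac12\Big(\langle\partial_2v,\mathrm d\partial_1v\rangle-\langle\partial_1v,\mathrm d\partial_2v\rangle+\mathrm d(\partial_1w^2-\partial_2w^1)\Big).$$
The exterior derivative of this form is $\sum_{a=1}^k\mathrm d\partial_2v^a\wedge\mathrm d\partial_1v^a$, whose $(k+1)$-th exterior power vanishes.

Define $A_{22}=x_1^2/2$ and $A_{2j}=A_{j2}=x_1x_{j-1}$ for $j=4,6,\ldots,2k+2$, with all the other entries equal to zero. Then:
$$\Theta\doteq\mathrm d\Gamma(A)=\sum_{j=1}^{k+1}\mathrm dx_{2j-1}\wedge\mathrm dx_{2j},\qquad\Theta^{k+1}\neq0.$$
Suppose that $v\in\cC^{1,\alpha}$ and $w\in\cC^1$ solve (\ref{VK}) on a ball. On a smaller ball, their mollifications satisfy:
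$$Q(v_l)+\sym\nabla w_l=A*\phi_l+E_l,\qquad E_l=O_{1/l}(l^{2\alpha}),$$
by Lemma \ref{lem_moll}. The difference $A*\phi_l-A$ is constant. With $\gamma_l=\Gamma(E_l)$, we thus get $(\Theta+\mathrm d\gamma_l)^{k+1}=0$, and hence:
$$\Theta^{k+1}=-\mathrm d\Big(\gamma_l\wedge\sum_{j=0}^k(\Theta+\mathrm d\gamma_l)^j\wedge\Theta^{k-j}\Big).$$
The form in parentheses is bounded by $Cl^{2\alpha-1+k(2\alpha-2)}$. If $\alpha>1-\frac1{2k+2}$, this tends to zero with $l$. Then $\Theta^{k+1}=0$ in the sense of distributions, which is a contradiction.
\end{proof}

\noindent This $A$ has strict subsolutions on every bounded domain, namely $v=0$, $w=-cx$ with $c$ large. The lower bound in (\ref{bounds}) follows.

\end{document}
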